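\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hit}{\operatorname{Hit}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

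\begin{document}
\title[Thick parts of higher rank moduli spaces]{The symplectic size of the thick parts of higher rank moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hitchin--Riemann moduli space of a split simple group of rank at least two is, outside a closed null set, symplectomorphic to a standard symplectic vector space. This vector space also embeds in every thick part of the moduli space. We further show that every thick part has infinite Atiyah--Bott--Goldman volume for every component of $\Theta$-positive or maximal representations of a closed surface group in real rank at least two. This answers two questions of Choi and Jung. The main tool is a lower bound for lengths along Goldman flows that is uniform over all simple closed curves.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\ge2$ with fundamental group $\Gamma$. For a split real form $\sG$ of a complex simple adjoint group, the Hitchin component $\Hit_\sG(S)$ is a cell of dimension $2d=(2g-2)\dim\sG$ \cite{Hi92}. The mapping class group $\Mod(S)$ acts on it properly \cite{Lab,GW12} and preserves the Atiyah--Bott--Goldman form $\omega_{ABG}$ \cite{Go84}. The \emph{Hitchin--Riemann moduli space} $\cM_\sG(S)=\Hit_\sG(S)/\Mod(S)$ is thus a symplectic orbifold. Its \emph{$\epsilon$-thick part} consists of the representations for which every nontrivial element of $\Gamma$ has translation length greater than $\epsilon$ in the symmetric space of $\sG$.

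In rank one the moduli space has finite volume and its thick parts are relatively compact. Choi and Jung \cite{CJ} proved that the volume is infinite in rank at least two. Their argument takes place in the thin part, and they asked whether the thick parts have infinite volume too \cite[Question~5.2]{CJ}. An, Kim, Kim, Lee and Jung \cite{AKKLJ} confirmed this for $\sG=\PSL_n(\bR)$, using Zhang's internal sequences \cite{Zh}. Our main theorem covers all $\sG$ and replaces volume by a finer measure of size. Write $\omega_0$ for the standard symplectic form on $\bR^{2d}$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $S$ be a closed oriented surface of genus at least two, and let $\sG$ be a split real form of a complex simple adjoint group of rank at least two.
\begin{itemize}
\item[(i)] For every $\epsilon>0$, the space $(\bR^{2d},\omega_0)$ embeds symplectically in the $\epsilon$-thick part of $\cM_\sG(S)$. In particular, this thick part has infinite volume and infinite Gromov width.
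\item[(ii)] There is an open subset of $\cM_\sG(S)$ that is symplectomorphic to $(\bR^{2d},\omega_0)$ and whose complement has measure zero.
\end{itemize}
\end{thm}

All our embeddings avoid the orbifold points. The Hitchin component is itself symplectomorphic to $(\bR^{2d},\omega_0)$; see Lemma~\ref{lem:linear}. So (i) says that it embeds in every thick part of its own quotient, and (ii) says that $\Mod(S)$ has, up to a null set, a fundamental domain symplectomorphic to the whole component.

We next turn to the other known higher Teichm\"uller spaces. Let $\sG$ be a connected linear semisimple Lie group without compact factors. Let $R$ be a connected component of $\Hom(\Gamma,\sG)$ whose projection to each simple factor of the adjoint group consists of positive representations in the sense of \cite{GW,GLW}, or of maximal representations in the sense of \cite{BIW}. Hermitian factors that are not of tube type are allowed. We call $\fT=R/\sG$ a \emph{positive or maximal component}. We write $\Mod_\fT$ for its stabilizer in $\Mod(S)$, and $\fT^+$ for its smooth locus (Section~\ref{sec:smooth}), where the volume is measured.

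\begin{thm}\label{thm:volume}
Let $\fT$ be a positive or maximal component. If $\sG$ has real rank at least two, then for every $\epsilon>0$ the $\epsilon$-thick part of $\fT/\Mod_\fT$ has infinite Atiyah--Bott--Goldman volume.
\end{thm}

In particular the total volume is infinite, which answers \cite[Question~5.1]{CJ}. Outside the Hitchin components, Choi and Jung had established this for maximal representations into $\Sp_{2n}(\bR)$.

Each $\fT$ comes with a set $\Theta$ of simple restricted roots. It is the union, over the simple factors, of the sets defining the positive structure or the Shilov boundary. We have $|\Theta|\ge2$ except for maximal representations into a simple group.

\begin{thm}\label{thm:embed}
Suppose that $|\Theta|\ge2$, and let $\epsilon>0$. If $g\ge3$, then $\fT^+$ embeds symplectically in the $\epsilon$-thick part of $\fT/\Mod_\fT$. If $g=2$, the same holds for every open subset of $\fT^+$ that is disjoint from its image under the hyperelliptic involution.
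\end{thm}

From \cite{CJ} we take the idea of using a Goldman flow \cite{Go86,Go13} whose direction is independent of that of the Dehn twist. We run such a flow along all curves of a pants decomposition at once, and show that all other simple closed curves become long, uniformly. Related estimates are known for $\PSL_n(\bR)$, along internal sequences \cite{Zh} and for bendings of Fuchsian representations \cite{BHMM}. Ours uses no coordinates. It rests on the geodesic currents of Martone--Zhang \cite{MZ} and Beyrer--Guichard--Labourie--Pozzetti--Wienhard \cite{BGLPW}. After a long flow, the pants decomposition can be recognized from the unmarked representation. After two long flows along suitable decompositions, the whole marking can be recognized, and this produces the embeddings.

\subsection*{Outline of the paper}
Section~\ref{sec:reps} collects the facts about positive and maximal representations that we need and describes the smooth locus. Section~\ref{sec:flows} proves the length estimate, Proposition~\ref{prop:key}. In Section~\ref{sec:proofs} we prove Theorems~\ref{thm:volume}, \ref{thm:embed} and \ref{thm:main}, in this order. Section~\ref{sec:questions} lists what we leave open.

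\section{Positive and maximal representations}\label{sec:reps}

Throughout, $\fT=R/\sG$ is a positive or maximal component. Hitchin components are the case where $\sG$ is split and $\Theta$ contains all simple roots \cite{FG}. Simple closed curves are always essential. We fix an auxiliary hyperbolic metric on $S$.

\subsection{Lie groups}
Let $\mathfrak a$ be a Cartan subspace of $\mathfrak g$, with simple restricted roots $\Delta$, fundamental weights $\omega_\theta$ and opposition involution $\iota$. Let $\langle\cdot,\cdot\rangle$ be the Killing form and $\lambda:\sG\to\overline{\mathfrak a^+}$ the Jordan projection. The set $\Theta\subset\Delta$ is $\iota$-invariant and meets every simple factor. It defines opposite parabolic subgroups $\mathsf P$ and $\mathsf P^{\rm op}$. Their intersection $\mathsf L$ is the centralizer of
\[
\ft=\bigcap_{\beta\in\Delta\setminus\Theta}\ker\beta,\qquad \dim\ft=|\Theta|.
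\]
An element $x\in\sG$ is \emph{$\Theta$-proximal} if $\theta(\lambda(x))>0$ for all $\theta\in\Theta$. It then has transverse attracting and repelling flags $x^\pm\in\sG/\mathsf P$, which depend continuously on $x$.

Put
\[
\eta=\sum_{\theta\in\Theta}(\omega_\theta+\omega_{\iota\theta}),\qquad \ell_\rho(\gamma)=\eta(\lambda(\rho(\gamma))).
\]
The form $\eta$ is positive on $\overline{\mathfrak a^+}\setminus\{0\}$. Hence $\ell_\rho$ is comparable to the translation length $\|\lambda(\rho(\cdot))\|$, and to the lengths used in \cite{CJ,AKKLJ}, with constants independent of $\rho$. Since our theorems concern all $\epsilon$, we may and do define thick parts using $\ell_\rho$.

We will use the following compactness criterion.

\begin{thm}[\cite{BF}; see also \cite{Pa}]\label{thm:bounded}
Let $F$ be a finitely generated group and let $\sigma_n:F\to\sG$ be representations such that $\lambda(\sigma_n(w))$ is bounded for each $w\in F$. Then there are $h_n\in\sG$ such that $h_n\sigma_nh_n^{-1}$ has a convergent subsequence.
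\end{thm}

\subsection{Limit maps and currents}
The next statement gathers known results.

\begin{thm}\label{thm:known}
\leavevmode
\begin{itemize}
\item[(i)] Every $\rho\in R$ is $\Theta$-Anosov. In particular, $\rho(\gamma)$ is $\Theta$-proximal for $\gamma\ne1$, and there is a limit map $\xi_\rho:\partial_\infty\Gamma\to\sG/\mathsf P$ with $\xi_\rho(\gamma^\pm)=\rho(\gamma)^\pm$. Locally uniformly in $\rho$, the function $\ell_\rho$ is bounded below by a positive multiple of hyperbolic length. The group $\Mod_\fT$ acts properly on $\fT$.
\item[(ii)] The space of pairwise transverse triples in $\sG/\mathsf P$ has a closed invariant subset $\mathcal X$ on which $\sG$ acts properly, such that each $\xi_\rho$ sends triples of distinct points into $\mathcal X$.
\item[(iii)] For each $\rho\in R$ there is a geodesic current $\mu_\rho$ with $\ell_\rho(\gamma)=i(\mu_\rho,\gamma)$ for all $\gamma\ne1$.
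\end{itemize}
\end{thm}

It is enough to check this on simple factors. For positive representations, which include maximal ones in tube type, (i) is \cite[Theorem~A]{GLW} together with \cite[Section~5]{GW12}, and (iii) is \cite[Corollary~B]{BGLPW} together with \cite[Theorem~1.1]{MZ}. In (ii), $\mathcal X$ is the set of positive triples. Once two flags are fixed, the third ranges over finitely many components of the set of flags transverse to both. The group $\mathsf L^0$ acts on each of these, with compact kernel, as on a product of salient open convex cones \cite[Section~2]{GLW}, and so it acts properly.

A maximal representation into a group not of tube type preserves a maximal subdomain of tube type and is maximal there \cite[Theorem~5]{BIW}. The stabilizer of this subdomain is locally the product of a compact group and a group of tube type with the same Cartan subspace and Weyl chamber. This gives (i) and (iii). For (ii), take the triples with extremal Maslov invariant, which form two orbits with compact stabilizers \cite{Cl,BIW}.

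\begin{lem}\label{lem:stable}
Let $\rho_n\to\rho$ in $R$, let $\Lambda<\Gamma$ be a non-cyclic subgroup, and let $h_n\in\sG$. If $h_n\rho_n(u)h_n^{-1}$ converges for all $u\in\Lambda$, then $(h_n)$ is bounded.
\end{lem}

\begin{proof}
Let $\sigma:\Lambda\to\sG$ be the limit. We have $\lambda(\sigma(u))=\lambda(\rho(u))$. So for $u\ne1$ the element $\sigma(u)$ is $\Theta$-proximal and $h_n\rho_n(u)^+\to\sigma(u)^+$.

Fix an irreducible linear representation $\tau$ of $\sG$ with a highest weight line whose stabilizer is $\mathsf P$. For $\Theta$-proximal $x$, let $\pi_x$ be the rank one spectral projector of the top eigenvalue of $\tau(x)$. The function $\tr(\pi_x\pi_{y^{-1}})$ is continuous and invariant under simultaneous conjugation. It is nonzero exactly when $x^+$ is transverse to $y^+$ and $x^-$ is transverse to $y^-$. It takes the same value on $(\sigma(u),\sigma(v))$ as on $(\rho(u),\rho(v))$. Therefore $\sigma(u)^+$ and $\sigma(v)^+$ are transverse whenever $u$ and $v$ do not commute.

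Choose pairwise non-commuting $u_1,u_2,u_3\in\Lambda$. The triples $X_n=(\rho_n(u_j)^+)_j$ converge in $\mathcal X$. The triples $h_nX_n$ converge to a pairwise transverse triple, which lies in $\mathcal X$ because $\mathcal X$ is closed. Properness gives the result.
\end{proof}

The next lemma is a form of the usual surgery inequalities for currents; compare \cite{MZ}.

\begin{lem}\label{lem:graph}
Let $\gamma_1,\dots,\gamma_k$ be distinct primitive closed geodesics. Let $\delta$ be a loop in the graph $\bigcup\gamma_j$ that runs over each edge at most $N$ times. Then $\ell_\rho(\delta)\le N\sum_j\ell_\rho(\gamma_j)$ for all $\rho\in R$.
\end{lem}

\begin{proof}
Let $c$ be another primitive closed geodesic. After a small perturbation it misses the vertices and crosses the edges $\sum_j i(c,\gamma_j)$ times in total. Thus $i(c,\delta)\le N\sum_j i(c,\gamma_j)$. Multiples of such geodesics $c$ are dense among currents and $i$ is continuous \cite{Bo}, so the inequality holds with $\mu_\rho$ in place of $c$.
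\end{proof}

Every closed geodesic contains an essential embedded loop. By the lemma, $[\rho]$ is therefore $\epsilon$-thick as soon as all simple closed curves have length greater than $\epsilon$. By Theorem~\ref{thm:known}(i), this is an open condition.

\subsection{Symplectic structure}\label{sec:smooth}
By Lemma~\ref{lem:stable}, $\sG$ acts properly on $R$, so the centralizers $Z(\rho)$ are compact. Let $R^+$ be the set of $\rho\in R$ for which $Z(\rho)$ has the least dimension and, subject to this, the fewest components. By the slice theorem $R^+$ is open, and nearby points of $R^+$ have conjugate centralizers. The \emph{smooth locus} is $\fT^+=R^+/\sG$.

If some $\rho\in R$ has finite centralizer, the next lemma shows that $R^+$ is the usual locus where $Z(\rho)$ is the center of $\sG$. For a Hitchin component, $\fT^+=\fT$. The general definition is needed in non-tube type, where no centralizer is finite.

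A \emph{handle} is a pair $(a,b)$ that extends to a standard generating system $a,b,a_2,b_2,\dots,a_g,b_g$ of $\Gamma$.

\begin{lem}\label{lem:generic}
Let $\rho_0\in R^+$, let $\sT=Z(\rho_0)^0$, and let $\sH$ be the centralizer of $\sT$ in $\sG$. Then $\sT$ is a torus, and $\rho_0$ has a smooth neighborhood $U$ in $\Hom(\Gamma,\sH)$ on which $Z(\rho)$ equals the center $Z(\sH)$. Almost every $\rho\in U$ satisfies the following for every handle $(a,b)$:
\begin{itemize}
\item[(G1)] the centralizer of $\{\rho(a),\rho(b)\}$ in $\sG$ is $Z(\sH)$;
\item[(G2)] $\lambda(\rho(ba^n))/n\to\lambda(\rho(a))$ as $n\to\infty$.
\end{itemize}
\end{lem}

We call such representations \emph{generic}. They are dense in $R^+$.

\begin{proof}
Let $\mathfrak z$ be the Lie algebra of $\sT$, and suppose that $X\in\mathfrak z$ is not central in $\mathfrak z$. Choose a surjection $\nu:\Gamma\to\bZ$ and put $\rho_s(\gamma)=\rho_0(\gamma)\exp(s\nu(\gamma)X)$. This representation preserves $\mathfrak g=\mathfrak z\oplus\mathfrak z^\perp$. For small $s\ne0$, it fixes no nonzero vector of $\mathfrak z^\perp$ and does not fix all of $\mathfrak z$. This contradicts minimality, so $\sT$ is a torus.

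Hence $\sH$ is open in the real points of a connected reductive complex group $\mathbf H$. Its center is its centralizer in $\sG$, and $\sT\subset Z(\sH)\subset Z(\rho_0)$. So $\mathfrak h=\mathfrak z\oplus\mathfrak h'$ with $\mathfrak h'=[\mathfrak h,\mathfrak h]$, and $H^0(\Gamma,\mathfrak h')=0$. By \cite{Go84}, $\rho_0$ has a smooth neighborhood $U\subset R^+$ in $\Hom(\Gamma,\sH)$, with tangent spaces $\Hom(\Gamma,\mathfrak z)\oplus Z^1(\Gamma,\mathfrak h')$.

Fix a handle. We claim that the analytic map $U\to\sH^2$, $\rho\mapsto(\rho(a),\rho(b))$, is a submersion almost everywhere. The first summand of the tangent space maps onto $\mathfrak z^2$. For the second, let $\overline{\mathbf H}$ be the adjoint group of $\mathbf H$. By a theorem of Li \cite{Li}, the irreducible components of $\Hom(\Gamma,\overline{\mathbf H})$ are the fibers of the obstruction map to $\pi_1(\overline{\mathbf H})$. Every element of the universal cover of $\overline{\mathbf H}$ is a commutator \cite{Ree}. Using $(a_2,b_2)$ to solve the surface relation, we see that each component maps onto $\overline{\mathbf H}{}^2$. Every small open subset of $U$ has Zariski dense image in one component, and the claim follows.

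There are countably many handles. So it suffices to check that almost every pair $(x,y)\in\sH^2$ has centralizer $Z(\sH)$ and satisfies $\lambda(yx^n)/n\to\lambda(x)$.

Almost every $x$ generates a Zariski dense subgroup of a maximal torus of $\mathbf H$, and only finitely many algebraic subgroups contain a given maximal torus. Hence almost every pair generates a Zariski dense subgroup of $\mathbf H$. This proves (G1). It also shows that $Z(\rho)=Z(\sH)$ on all of $U$, since $Z(\sH)\subset Z(\rho)$ and $U\subset R^+$.

For (G2), fix $x$ with $\lambda(x)\neq0$ and let $\Theta_x=\{\beta\in\Delta:\beta(\lambda(x))>0\}$. Require that $y$ send the attracting flag of $x$ of type $\Theta_x$ to a flag transverse to the repelling one. This condition is Zariski open and holds for $y=1$, so it holds for almost every $y\in\sH$. Let $v$ be a limit point of $\lambda(yx^n)/n$. The triangle inequality in the symmetric space gives $\|v\|\le\|\lambda(x)\|$. For $\beta\in\Theta_x$, take a proximal representation whose highest weight is a multiple of $\omega_\beta$. In it, the trace of $yx^n$ is asymptotic to a nonzero multiple of the $n$th power of the top eigenvalue of $x$. So $\omega_\beta(v)\ge\omega_\beta(\lambda(x))$. The form $\langle\lambda(x),\cdot\rangle$ is a positive combination of these $\omega_\beta$, whence $\langle\lambda(x),v\rangle\ge\|\lambda(x)\|^2$. Thus $v=\lambda(x)$. If $\lambda(x)=0$, the bound on $\|v\|$ alone suffices.
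\end{proof}

Near $[\rho_0]$, the space $\fT^+$ is thus the smooth character variety of $\sH$. The form $\omega_{ABG}$ is given on $H^1(\Gamma,\mathfrak h)$ by the cup product and the Killing form of $\mathfrak g$. It is symplectic and $\Mod_\fT$-invariant \cite{Go84}.

\section{Goldman flows}\label{sec:flows}

\subsection{Bending along a pants decomposition}
Let $x$ be $\Theta$-proximal, with hyperbolic part $h\exp(\lambda(x))h^{-1}$. For $Q\in\ft$ put $Q(x)=\Ad_hQ$. This does not depend on $h$, because $\mathsf L$ centralizes $\ft$. In particular $Q(x)$ is fixed by the centralizer of $x$, and
\begin{equation}\label{eq:jordan}
\|\lambda(\exp(Q(x))\,x^k)\|=\|Q+k\lambda(x)\|\qquad(k\in\bZ).
\end{equation}
On $\Theta$-proximal elements, $\langle Q,\lambda(\cdot)\rangle$ is a linear combination of logarithms of moduli of simple eigenvalues. It is therefore smooth, and its derivative along $s\mapsto x\exp(sX)$ at $s=0$ is $\langle Q(x),X\rangle$.

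Let $\cP=\{\alpha_1,\dots,\alpha_m\}$, $m=3g-3$, be a pants decomposition with oriented curves. For $\bQ=(Q_1,\dots,Q_m)\in\ft^m$, let $\Phi^\bQ$ be the time-one map of the Hamiltonian
\[
[\rho]\mapsto\sum_i\langle Q_i,\lambda(\rho(\alpha_i))\rangle
\]
on $\fT^+$. By Goldman's theorem \cite{Go86}, it is the following bending. The lifts of $\cP$ cut the universal cover into regions. Given a region $\Sigma$, the class $\Phi^\bQ[\rho]$ has a representative $\rho'$ equal to $\rho$ on the stabilizer of $\Sigma$. If $\Sigma'$ is adjacent to $\Sigma$ along the axis of an element $a$ representing $\alpha_i$, then
\begin{equation}\label{eq:bend}
\rho'=z\rho z^{-1}\ \text{ on the stabilizer of }\Sigma',\qquad z=\exp(\pm Q_i(\rho(a))).
\end{equation}
The sign depends only on the side of the axis on which $\Sigma$ lies.

Bending preserves $R$, the centralizer of $\rho$, and the conjugacy classes of the $\rho(\alpha_i)$. Thus the flows are complete and define an action of $\ft^m$ on $\fT^+$. The construction is natural under $\Mod_\fT$. Since $\lambda(x^{-1})=\iota\lambda(x)$, reversing $\alpha_i$ amounts to replacing $Q_i$ by $\iota Q_i$.

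\subsection{A uniform length estimate}

\begin{prop}\label{prop:key}
Let $K\subset\fT^+$ be compact and let $L>0$. There is a constant $C$ with the following property. If $[\rho]\in K$, $\bQ\in\ft^m$, and some simple closed curve crossing $\alpha_i$ has length at most $L$ at $\Phi^\bQ[\rho]$, then
\[
\dist\bigl(Q_i,\ \bR\,\lambda(\rho(\alpha_i))\bigr)\le C.
\]
\end{prop}

\begin{proof}
Suppose not. Then for some $i$ there are $\rho_n\to\rho$ in $R$, vectors $\bQ_n$, and simple closed geodesics $\gamma_n$ crossing $\alpha_i$, such that
\[
\ell_{\rho_n'}(\gamma_n)\le L,\qquad \dist\bigl(Q_{n,i},\bR\lambda(\rho_n(\alpha_i))\bigr)\to\infty,
\]
where $[\rho_n']=\Phi^{\bQ_n}[\rho_n]$. Fix $a\in\Gamma$ representing $\alpha_i$. Let $A$ be its axis and let $\Sigma^\pm$ be the two regions adjacent to $A$. We normalize $\rho_n'$ as above, with $\Sigma=\Sigma^-$.

Choose a lift of $\gamma_n$ that crosses $A$. It leaves $\Sigma^\pm$ through a boundary line $A_n^\pm\ne A$. Its segment between $A$ and $A_n^\pm$ projects to a simple arc in a pair of pants. A pair of pants has only finitely many essential simple arcs, up to homotopies that keep the endpoints on the boundary. So the lines $A_n^\pm$ lie in finitely many $\langle a\rangle$-orbits. After passing to a subsequence and translating the lifts by powers of $a$, we have
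\[
A_n^-=A^-,\qquad A_n^+=a^{k_n}A^+
\]
for fixed lines $A^\pm$ and integers $k_n$. Let $b$ and $c$ generate the stabilizers of $A^-$ and $A^+$, and put $c_n=a^{k_n}ca^{-k_n}$.

Take as base point the intersection of our lift with $A$. Then $a$, $b$ and $c_n$ are represented by based loops in the graph $\gamma_n\cup\bigcup_j\alpha_j$. The first goes around $\alpha_i$. Each of the others follows one of the two arcs, goes around a pants curve, and returns. Each loop runs over every edge at most twice. By Lemma~\ref{lem:graph}, every word $w$ in three letters satisfies
\begin{equation}\label{eq:words}
\ell_{\rho_n'}(w(a,b,c_n))\le2|w|\Bigl(L+\sum_j\ell_{\rho_n}(\alpha_j)\Bigr),
\end{equation}
and the right side is bounded in $n$.

By \eqref{eq:bend}, the images of $a,b,c_n$ under $\rho_n'$ are
\[
\rho_n(a),\quad\rho_n(b),\quad y_n\rho_n(c)y_n^{-1},\qquad\text{where } y_n=\exp(\pm Q_{n,i}(\rho_n(a)))\,\rho_n(a)^{k_n}.
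\]
By \eqref{eq:words} and Theorem~\ref{thm:bounded}, a subsequence of these triples converges after conjugation by elements $h_n$. Lemma~\ref{lem:stable} for $\langle a,b\rangle$ shows that $(h_n)$ is bounded. Since $y_n$ commutes with $\rho_n(a)$, the same lemma for $\langle a,c\rangle$ shows that $(h_ny_n)$ is bounded. So $(y_n)$ is bounded. By \eqref{eq:jordan}, so is $\pm Q_{n,i}+k_n\lambda(\rho_n(a))$. This is a contradiction.
\end{proof}

We say that $Q\in\ft$ is \emph{transverse} to $\cP$ at $[\rho]$ if $Q\notin\bR\lambda(\rho(\alpha_i))$ for all $i$. This is an open condition on $[\rho]$.

\begin{cor}\label{cor:long}
Suppose that $Q$ is transverse to $\cP$ on a compact set $K\subset\fT^+$, and let $L>0$. There is $t_0>0$ such that, whenever $\bQ\in\ft^m$ has $Q_i=tQ$ with $|t|\ge t_0$, every simple closed curve crossing $\alpha_i$ has length greater than $L$ on $\Phi^\bQ(K)$.
\end{cor}

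\begin{proof}
The function $\dist(Q,\bR\lambda(\rho(\alpha_i)))$ has a positive minimum on $K$. Apply Proposition~\ref{prop:key}.
\end{proof}

Once $Q$ has been chosen, we write $\Phi_t=\Phi^{(tQ,\dots,tQ)}$. As in \cite{Go13,CJ}, we call it a \emph{bulging flow}.

\section{The proofs of the main theorems}\label{sec:proofs}

We call a pants decomposition a \emph{ladder} if its dual graph is a cycle on $2g-2$ vertices together with the $g-1$ edges joining opposite vertices. Any two edges of this graph lie on a common embedded cycle. In particular, all curves of a ladder are non-separating. For $g\ge3$ the graph has no multiple edges.

\subsection{Finding a transverse direction}

\begin{prop}\label{prop:initial}
Suppose that $\sG$ has real rank at least two, and let $\epsilon>0$. There are $[\rho]\in\fT^+$, a pants decomposition $\cP$ and $Q\in\ft$ such that $Q$ is transverse to $\cP$ at $[\rho]$ and $\ell_\rho(\alpha_i)>\epsilon$ for all $i$.
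\end{prop}

The only difficulty is the case $|\Theta|=1$. By the classification in \cite{GW}, $\mathfrak g$ is then simple and Hermitian, of some rank $r\ge2$, and $\Delta\setminus\Theta$ has type $\mathsf A_{r-1}$. Call a $\Theta$-proximal element $x$ \emph{radial} if $\lambda(x)$ lies on the line $\ft$.

\begin{lem}\label{lem:nonradial}
If $|\Theta|=1$ and $r\ge2$, there are $\rho\in R^+$ and a non-separating simple closed curve $\alpha$ such that $\rho(\alpha)$ is not radial.
\end{lem}

\begin{proof}
Suppose not. Fix standard generators $a,b,a_2,\dots,b_g$ and a generic $\rho$, with $\sH$ as in Lemma~\ref{lem:generic}. Let $\mathcal A$ be the set of $\sigma\in R$ that agree with $\rho$ on $a_2,\dots,b_g$. Let $\sigma\in\mathcal A$, and let $x$ be $\sigma(a)$ or $\sigma(b)$.

\emph{Step 1: we have $Z_\sG(x)^0\subset\sH$, and all elements of $\sH$ near $x$ are radial.}
By (G1) for $(a_2,b_2)$, we have $Z(\sigma)\subset Z(\sH)$. Minimality forces equality. Thus $\sigma$ lies in $R^+$ and takes values in $\sH$. For $z\in Z_\sG(\sigma(a))^0$, replacing $\sigma(b)$ by $\sigma(b)z$ gives another element of $\mathcal A$, so $z\in\sH$. The same holds with $a$ and $b$ exchanged.

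By (G1) and \cite{Go84}, the commutator map from $\sH^2$ to the real points of $[\mathbf H,\mathbf H]$ is a submersion at $(\rho(a_2),\rho(b_2))$. So every pair in $\sH^2$ near $(\sigma(a),\sigma(b))$ extends to a representation near $\sigma$, which lies in $R^+$. Both members of the pair are radial by our assumption.

\emph{Step 2: $x$ is semisimple, and its centralizer in $\mathfrak g$ has real rank one.}
Write $x=x_sx_u$ for the Jordan decomposition, and $\exp Y$ for the hyperbolic part. Let $\mathfrak m$ be the centralizer of $x_s$ in $\mathfrak h$. It is reductive, and $Y$ is central in it.

Let $X\in\mathfrak m$ be nonzero, $\bR$-diagonalizable and orthogonal to $Y$, with small eigenvalues. Then $x_s\exp X$ is not radial. Indeed, we may conjugate so that $Y\in\ft$ and $X\in\mathfrak a$. Then $Y+X$ is close to $Y$ and not in $\ft$, so it lies on none of the finitely many Weyl translates of the line $\ft$.

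If $x_u\ne1$, the Jacobson--Morozov theorem places $\log x_u$ in a copy of $\mathfrak{sl}_2(\bR)$ in $[\mathfrak m,\mathfrak m]$, where it is a limit of such elements $X$. This contradicts Step 1. So $x=x_s$, and by Step 1 again no such $X$ exists. Thus $\bR Y$ is a maximal split abelian subalgebra of $\mathfrak m$. Finally, $\mathfrak m$ is the full centralizer of $x$ in $\mathfrak g$ by Step 1.

\emph{Step 3: $\mathfrak g=\mathfrak{so}(2,n)$ with $n\ge3$ odd.}
A Cartan subalgebra of $\mathfrak m$ is one of $\mathfrak g$. It lies in the centralizer of $Y$, which is conjugate to the Lie algebra $\mathfrak l$ of $\mathsf L$, and its split part is $\bR Y$. Therefore $[\mathfrak l,\mathfrak l]$ has a compact Cartan subalgebra. Its Cartan involution is then inner, so $-1$ belongs to the Weyl group of $\mathsf A_{r-1}$. Hence $r=2$.

The simple Hermitian algebras of rank two are $\mathfrak{su}(2,q)$, $\mathfrak{so}^*(10)$, $\mathfrak e_{6(-14)}$ and $\mathfrak{so}(2,n)$. The noncompact factor of $[\mathfrak l,\mathfrak l]$ is $\mathfrak{so}(1,k)$ with $k=3,5,7$ and $n-1$, respectively. It has a compact Cartan subalgebra only when $k$ is even.

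\emph{Step 4: the remaining case.}
Let $\sG$ act on $\bR^{2,n}$ through its adjoint group $\mathsf{SO}_0(2,n)$, where the form has two negative directions. Flags are null lines, and transverse means non-orthogonal.

Being semisimple and radial, $x$ acts elliptically on the Lorentzian space $(x^+\oplus x^-)^\perp$. So it preserves a negative line there, on which it acts by a sign $\varepsilon$, and also the complement $E$ of that line, which is positive definite of even dimension. The sign $\varepsilon$ is not an eigenvalue of $x|E$, since otherwise $x$ would commute with a boost independent of $Y$, contrary to Step 2. Hence $x|E$ is a product of rotations of orthogonal planes, and $\det x=1$ gives $\varepsilon=1$. We conclude that
\begin{equation}\label{eq:negative}
\text{for all $\sigma\in\mathcal A$, every nonzero fixed vector of $\sigma(b)$ is negative.}
\end{equation}
We also obtain a positive definite plane $E_0$ all of whose rotations commute with $\rho(a)$.

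The subspace $\{v:\rho(b)^{-1}v-v\in E_0\}$ has dimension at least two. Choose $v\ne0$ in it orthogonal to the line $\rho(a)^+$. The vectors $v$ and $\rho(b)^{-1}v$ have the same norm and the same component in $E_0^\perp$. So some rotation $z$ of $E_0$ sends $v$ to $\rho(b)^{-1}v$. Lift $z$ to $Z_\sG(\rho(a))^0$, and define $\sigma\in\mathcal A$ by $\sigma(a)=\rho(a)$ and $\sigma(b)=\rho(b)z$.

Now $\sigma(b)v=v$, so $v$ is orthogonal to the three lines $\sigma(b)^+$, $\sigma(b)^-$ and $\sigma(a)^+$. These are pairwise transverse, so they span a nondegenerate indefinite $3$-space. Their stabilizer is compact by Theorem~\ref{thm:known}(ii). The orthogonal complement, of dimension $n-1\ge2$, is therefore not Lorentzian, and must be positive definite. So $v$ is positive, contradicting \eqref{eq:negative}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:initial}]
If $|\Theta|\ge2$, choose $Q\ne0$ in $\ft\cap\ker\eta$. It is transverse to every $\cP$ at every point, since $\eta$ is positive on nonzero Jordan projections. Any $[\rho]\in\fT^+$ has only finitely many curves of length at most $\epsilon$, and we choose $\cP$ to avoid them.

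Now let $|\Theta|=1$ and let $Q$ span $\ft$. Not being radial is an open condition, so we may take the representation $\rho$ of Lemma~\ref{lem:nonradial} to be generic. Call a curve \emph{good} if its holonomy is not radial and its length exceeds $\epsilon$. Write $D_\alpha$ for the Dehn twist along $\alpha$. By (G2), if $\rho(\alpha)$ is not radial and $\beta$ is a simple closed curve crossing $\alpha$ once, then $D_\alpha^n\beta$ is good for all large $n$.

Among the ladders that contain a curve with non-radial holonomy, choose $\cP$ with the most good curves. Let $\alpha\in\cP$ have non-radial holonomy, and suppose that some $\alpha'\in\cP$ is not good. An embedded cycle in the dual graph gives a simple closed curve $\delta$ that crosses $\alpha$ and $\alpha'$, and crosses each curve of $\cP$ at most once. Replacing $\delta$ by $D_\alpha^n\delta$ keeps these intersection numbers and makes $\delta$ good. For large $n$, the map $D_\delta^n$ sends every curve of $\cP$ crossing $\delta$ to a good curve, and it fixes the others. So $D_\delta^n\cP$ has more good curves than $\cP$, a contradiction. Thus all curves of $\cP$ are good.
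\end{proof}

\subsection{Proof of Theorem~\ref{thm:volume}}
Take $[\rho]$, $\cP$ and $Q$ from Proposition~\ref{prop:initial}. Let $N$ be a relatively compact open neighborhood of $[\rho]$ in $\fT^+$ on whose closure the conclusions of that proposition hold. Fix a simple closed curve $\beta$ crossing $\cP$, and let $L>\epsilon$ exceed the lengths of $\beta$ and of all $\alpha_i$ on $N$. Take $t_0$ from Corollary~\ref{cor:long} for $K=\overline N$, and put
\[
N_k=\Phi_{kt_0}(N),\qquad k\ge1.
\]
At each point of $N_k$, the simple closed curves of length at most $L$ are exactly the $\alpha_i$. So $N_k$ lies in the $\epsilon$-thick part. Moreover, a mapping class that sends a point of some $N_k$ into some $N_l$ lies in the stabilizer $\mathcal S$ of $\cP$ in $\Mod_\fT$.

Let $\mathcal S_0<\mathcal S$ be the subgroup fixing every oriented $\alpha_i$. It has finite index $J$ and commutes with $\Phi_t$. Suppose that $\phi\in\mathcal S_0$ and $\phi N_k\cap N_l\ne\emptyset$. Then $\phi N$ meets $\Phi_{(l-k)t_0}(N)$. At a common point, the curve $\phi\beta$ has length less than $L$, and it crosses $\cP$. Corollary~\ref{cor:long} forces $k=l$, and then $\phi N\cap N\ne\emptyset$. By properness, only a finite number $J'$ of mapping classes satisfy this last condition.

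Thus the $N_k$ are pairwise disjoint, and each $\Mod_\fT$-orbit meets their union in at most $JJ'$ points. They all have the same positive volume, so the image of their union has infinite volume. \qed

\subsection{Proof of Theorem~\ref{thm:embed}}
Assume $|\Theta|\ge2$. The nonzero space $\ft\cap\ker\eta$ is $\iota$-invariant. Fix $Q\ne0$ in it with $\iota Q=\pm Q$. As noted above, $Q$ is transverse to every pants decomposition at every point.

\begin{lem}\label{lem:recognize}
Let $\cP$ be a pants decomposition, $K\subset\fT^+$ a compact set and $\epsilon>0$. For all large $t$:
\begin{itemize}
\item[(i)] every simple closed curve outside $\cP$ has length greater than $\epsilon$ on $\Phi_t(K)$;
\item[(ii)] if $p,q\in K$ and $\phi\in\Mod_\fT$ satisfy $\phi\Phi_t(p)=\Phi_t(q)$, then $\phi\cP=\cP$ and $\phi p=q$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a simple closed curve $\beta$ crossing every $\alpha_i$. Let $L>\epsilon$ exceed the lengths of $\beta$ and of all $\alpha_i$ on $K$, and let $t\ge t_0$ as in Corollary~\ref{cor:long}. On $\Phi_t(K)$, the simple closed curves of length at most $L$ are exactly the $\alpha_i$. This gives (i), and it gives $\phi\cP=\cP$ in (ii).

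The class $\phi$ permutes the $\alpha_i$ and may reverse some of them. So $\phi\Phi_t\phi^{-1}=\Phi^{\bQ'}$ with each $Q_i'=\pm tQ$. It follows that $\phi p=\Phi^{\bQ''}(q)$ with each $Q_i''\in\{0,2tQ\}$. The curve $\phi\beta$ crosses every $\alpha_i$ and has length less than $L$ at $\phi p$. By Corollary~\ref{cor:long}, $\bQ''=0$.
\end{proof}

\begin{lem}\label{lem:two}
There are pants decompositions $\cP$ and $\cP'$ with no common curve whose common stabilizer in $\Mod(S)$ is trivial if $g\ge3$, and is generated by the hyperelliptic involution if $g=2$.
\end{lem}

\begin{proof}
Let $\cP$ be a ladder. The projective measured laminations whose intersection numbers with the $\alpha_i$ are positive and pairwise distinct form a nonempty open set. Choose a pseudo-Anosov class $\psi$ whose attracting lamination lies in this set, and let $\cP'=\psi^n\cP$ with $n$ large. Then the numbers $i(\cP',\alpha_i)$ are positive and distinct.

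The two decompositions have no common curve, so together they fill $S$, and their common stabilizer is finite. An element $\phi$ of it fixes each $\alpha_i$. If $g\ge3$, the dual graph has no loops or multiple edges, so $\phi$ preserves each pair of pants and each of its boundary curves. Then $\phi$ is a multitwist of finite order, hence trivial. If $g=2$, the hyperelliptic involution fixes every curve and exchanges the two pairs of pants. The same argument applies after composing with it if necessary.
\end{proof}

We can now embed compact sets. We pass to the whole space by an exhaustion argument of the kind used in \cite{PV}.

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Let $O=\fT^+$ if $g\ge3$, and let $O$ be the given open set if $g=2$. Let $\Pi$ be the projection to $\fT/\Mod_\fT$. Let $W$ be the image of the $\epsilon$-thick points of $\fT^+$ with trivial stabilizer. It is a symplectic manifold, over which $\Pi$ is a local symplectomorphism.

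Let $\Phi_t$ and $\Phi'_s$ be the bulging flows of the decompositions $\cP$ and $\cP'$ of Lemma~\ref{lem:two}. Exhaust $O$ by compact sets with $K_n\subset\operatorname{int}K_{n+1}$. Choose $s_1<s_2<\cdots$ tending to infinity so that Lemma~\ref{lem:recognize} holds for $\cP'$ and $K_{n+1}$ at all times $s\ge s_n$. Put $I_n=[s_n,s_{n+1}]$. Then choose a smooth function $t(s)$ so large on each $I_n$ that Lemma~\ref{lem:recognize} holds at time $t(s)$ for $\cP$ and the compact set $\bigcup_{u\in I_n}\Phi'_u(K_{n+1})$. Define
\[
\Psi_s=\Phi_{t(s)}\circ\Phi'_s,\qquad F_s=\Pi\circ\Psi_s.
\]

We claim that $F_s$ embeds $K_{n+1}$ in $W$ for $s\in I_n$. The first flow makes the curves of $\cP$ longer than $\epsilon$. The second preserves their lengths and makes all other simple closed curves longer than $\epsilon$. So the image is $\epsilon$-thick. Suppose that $\phi\Psi_s(p)=\Psi_s(q)$ with $p,q\in K_{n+1}$. Applying Lemma~\ref{lem:recognize}(ii) twice, we find that $\phi$ preserves $\cP$ and $\cP'$ and that $\phi p=q$. By Lemma~\ref{lem:two} and the choice of $O$, we get $\phi=1$ and $p=q$. This proves the claim.

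The isotopy $\Psi_s$ is generated by a time-dependent Hamiltonian $f_s$ on $\fT^+$. Let $\chi$ be a smooth function supported in $\operatorname{int}K_{n+1}$ and equal to $1$ near $K_n$. For $s\in I_n$, transport $\chi\cdot(f_s\circ\Psi_s)$ to $W$ by the embedding $F_s|K_{n+1}$, and extend it by zero. This is a smooth, compactly supported, time-dependent Hamiltonian on $W$. Its flow over $I_n$ is a symplectomorphism $h_n$ of $W$ with
\[
h_n\circ F_{s_n}=F_{s_{n+1}}\quad\text{on }K_n.
\]
The embeddings $e_n=h_1^{-1}\circ\dots\circ h_{n-1}^{-1}\circ F_{s_n}:K_n\to W$ therefore satisfy $e_{n+1}|K_n=e_n$. Together they define an injective local symplectomorphism $O\to W$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\sG$ be split, simple and adjoint, of rank at least two. For $\PSL_n(\bR)$, the first assertion of the next lemma follows from the Darboux coordinates of \cite{SWZ,SZ}. We derive it from a standard Moser argument for circle actions; compare \cite{KT}.

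\begin{lem}\label{lem:linear}
The Hitchin component is symplectomorphic to $(\bR^{2d},\omega_0)$. If $g=2$, the symplectomorphism can be chosen so that the hyperelliptic involution becomes a nontrivial linear map.
\end{lem}

\begin{proof}
Fix a complex structure on $S$, with canonical bundle $\mathcal K$. We recall some facts from \cite{Hi87,Hi92}. The Hitchin section identifies $\Hit_\sG(S)$ with the complex vector space $V=\bigoplus_jH^0(\mathcal K^{m_j})$, where the $m_j$ are the degrees of the basic invariant polynomials. The identification is equivariant for automorphisms of the Riemann surface. Up to a nonzero constant factor, $\omega_{ABG}$ becomes the K\"ahler form $\Omega_1$ of the $L^2$-metric on Higgs bundles. Rotation of the Higgs field preserves $\Omega_1$ and acts linearly on $V$ with weights $m_j$. Its Hamiltonian is a multiple of the squared $L^2$-norm of the Higgs field, which is proper.

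Let $\Omega_0$ be the constant form equal to $\Omega_1$ at the origin. The forms $\Omega_s=(1-s)\Omega_0+s\Omega_1$, $s\in[0,1]$, are K\"ahler. They are invariant under the compact group generated by the circle and the automorphisms of the surface. Let $\zeta$ generate the circle action, and define $u_s$ by $du_s=-\Omega_s(\zeta,\cdot)$ and $u_s(0)=0$. The gradient of $u_s$ for the metric of $\Omega_s$ generates the weighted dilations of $V$, so $u_s\ge0$. Both $u_0$ and $u_1$ are proper, and $u_s=(1-s)u_0+su_1\ge\min(u_0,u_1)$.

Write $\Omega_1-\Omega_0=d\kappa$ with $\kappa$ invariant. Cartan's formula gives $\kappa(\zeta)=u_1-u_0$. Define vector fields $v_s$ by $\Omega_s(v_s,\cdot)=-\kappa$. Then
\[
du_s(v_s)=\Omega_s(v_s,\zeta)=-\kappa(\zeta)=-\partial_su_s.
\]
So $u_s$ is constant along the trajectories of $v_s$, and these exist for all $s\in[0,1]$. The time-one map is an equivariant symplectomorphism from $(V,\Omega_0)$ to $(V,\Omega_1)$.

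Finally, let $g=2$ and write the curve as $y^2=p(x)$ with $p$ of degree six. Some degree $k=m_j$ is at least three. The involution acts with opposite signs on the holomorphic differentials $(dx/y)^k$ and $y\,(dx/y)^k$, so it is nontrivial on $V$.
\end{proof}

For part (ii) we use Katok's Basic Lemma.

\begin{lem}[\cite{Ka}]\label{lem:katok}
Let $A$ and $A'$ be compact sets of equal volume in a connected symplectic manifold $U$, and let $\delta>0$. There is a compactly supported symplectomorphism $h$ of $U$ with $\vol(A\setminus h(A'))<\delta$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) For $g\ge3$, combine Theorem~\ref{thm:embed} with Lemma~\ref{lem:linear}. For $g=2$, the two eigenspaces of the involution are symplectic. So there are linear Darboux coordinates in which it sends $x_1$ to $-x_1$. The half-space $\{x_1>0\}$ is disjoint from its image. It is symplectomorphic to $\bR^{2d}$ by $(x_1,y_1)\mapsto(\log x_1,x_1y_1)$, and Theorem~\ref{thm:embed} applies to it.

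(ii) Let $W\subset\cM_\sG(S)$ be the image of the points with trivial stabilizer. By (i) there is a symplectic embedding $e_1:\bR^{2d}\to W$. In particular, $\Mod(S)$ acts effectively. The points with nontrivial stabilizer thus form a locally finite union of symplectic submanifolds of codimension at least two. So $W$ is connected and has full measure.

Exhaust $W$ by increasing compact sets $W_n$. We construct symplectic embeddings $e_n:\bR^{2d}\to W$ and increasing closed balls $B_n$ centered at $0$, of radius at least $n$, such that
\[
e_{n+1}|B_n=e_n|B_n,\qquad \vol\bigl(W_n\setminus e_{n+1}(B_{n+1})\bigr)<2/n.
\]
Let $B_1$ be the unit ball, and suppose that $e_n$ and $B_n$ are given. The open set $U=W\setminus e_n(B_n)$ is connected, because a spherical shell around $B_n$ is connected. Choose a compact set $A\subset W_n\cap U$ whose complement in $W_n\cap U$ has volume less than $1/n$. Choose a compact set $A'\subset\bR^{2d}\setminus B_n$ with the same volume as $A$. By Lemma~\ref{lem:katok}, there is a symplectomorphism $h$ of $W$, compactly supported in $U$, with $\vol(A\setminus h(e_n(A')))<1/n$. Put $e_{n+1}=h\circ e_n$, and take $B_{n+1}$ large enough to contain $A'$.

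The maps $e_n|B_n$ define a symplectic embedding $e:\bR^{2d}\to W$. For $n\ge k$, the part of $W_k$ outside the image of $e$ has volume less than $2/n$. So the image has full measure.
\end{proof}

\section{Questions}\label{sec:questions}

\subsection{Maximal components}
When $|\Theta|=1$, we obtain infinite volume but no analogue of Theorem~\ref{thm:embed}. Our bulging direction is then not transverse to a pants decomposition containing a curve with radial holonomy.

\begin{question}
For which maximal components of simple groups of higher rank does the moduli space have infinite Gromov width?
\end{question}

\subsection{Connectedness and boundary}
The proof of Theorem~\ref{thm:main}(ii) also applies to any component of a thick part that contains a copy of $\bR^{2d}$. If the next question has a positive answer, each thick part is itself a copy of $(\bR^{2d},\omega_0)$ up to a null set.

\begin{question}
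Are the thick parts of $\cM_\sG(S)$ connected in rank at least two?
\end{question}

We have treated closed surfaces only. The relative moduli spaces considered in \cite[Theorem~1.3]{CJ} are not covered by our theorems.

\end{document}
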